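\documentclass[a4paper]{amsart}
\usepackage[a4paper, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hodge decomposition and global pseudoconvex hypersurfaces]
{Hodge decomposition for complex manifolds with a global strongly pseudoconvex hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

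\begin{document}

\begin{abstract}
We prove that the Fr\"olicher spectral sequence of a compact complex manifold
degenerates at the first page whenever the manifold contains a non-separating
strongly pseudoconvex hypersurface. No metric is required. This establishes the
Hodge decomposition conjecture of Ornea and Verbitsky for all locally conformal
K\"ahler (l.c.K.) manifolds with such a hypersurface, and it contains the known
cases of Vaisman manifolds, l.c.K.\ manifolds with potential and Kato manifolds.
The main tool is a decay estimate for the action of a contraction of an isolated
singularity on logarithmic forms. Finally, we discuss l.c.K.\ examples whose
contraction is neither invertible nor defined on a smooth germ, and we show that
Levi-flat hypersurfaces do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Antecedents and motivation}

Two theorems govern the cohomology of a compact K\"ahler manifold: the Hodge
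decomposition and the Hard Lefschetz Theorem. Both have counterparts on compact
Vaisman manifolds. Tsukada \cite{Ts} proved that
\begin{equation}\label{hodge}
b_k(M)=\sum_{p+q=k}h^{p,q}(M)\qquad\mbox{for all }k,
\end{equation}
and Cappelletti-Montano, De Nicola, Marrero and Yudin \cite{CDMY} constructed
Lefschetz isomorphisms in de Rham cohomology. Condition \eqref{hodge} says that the
Fr\"olicher spectral sequence degenerates at $E_1$. In non-K\"ahler geometry it is
usually called the \emph{Hodge decomposition}; the symmetry $h^{p,q}=h^{q,p}$ is
not part of it.

These two results rest on the transversely K\"ahler foliation of a Vaisman
manifold, which is not available on a general locally conformal K\"ahler (l.c.K.)
manifold. Nevertheless, Ornea and Verbitsky conjectured that every compact l.c.K.\
manifold satisfies \eqref{hodge} (see \cite{OV,Pe}). The conjecture has been
verified one class at a time:
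\begin{itemize}
\item[-] for l.c.K.\ manifolds with potential, which deform to Vaisman manifolds
\cite{OV};
\item[-] for Oeljeklaus--Toma manifolds, by Otiman and Toma \cite{OT};
\item[-] for Kato manifolds, by Perri \cite{Pe}, after work on the toric case in
\cite{IOPR}.
\end{itemize}

Vaisman manifolds, l.c.K.\ manifolds with potential and Kato manifolds have a
feature in common. A \emph{global strongly pseudoconvex hypersurface} in a compact
complex manifold $M$ is a closed connected strongly pseudoconvex real hypersurface
$\Sigma$ such that $M\setminus\Sigma$ is connected. This notion was studied on
surfaces by Kato \cite{Ka2}. On a Vaisman manifold, and more generally in the
presence of a potential, one takes for $\Sigma$ a level set of a proper potential.
On a Kato manifold one takes a sphere. The purpose of this paper is to show that
this feature alone implies the Hodge decomposition.

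\subsection{The results in the paper}

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold which contains a global strongly
pseudoconvex hypersurface. Then the Fr\"olicher spectral sequence of $M$
degenerates at $E_1$, that is, $M$ satisfies \eqref{hodge}.
\end{theorem}

Degeneration holds on every compact complex curve or surface
\cite[Chapter IV]{BHPV}, so the content of the theorem lies in complex dimension
$n\geq3$. There, up to a modification over finitely many points, $M$ is obtained
from a normal isolated singularity $(Y,o)$ and a bimeromorphic contraction
$\gamma\colon(Y,o)\to(Y,o)$. We call the objects involved \emph{Kato data} (see
Section~\ref{data}). In the presence of a potential $\gamma$ is invertible, and for
a Kato manifold $Y$ is smooth. In general neither is true, and the degrees of the
iterates of $\gamma$ may grow exponentially.

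The Dolbeault cohomology of $M$ is computed from the action of $\gamma$ on the
Dolbeault cohomology of the link of $o$. A finite-dimensional part of the latter
is controlled by mixed Hodge theory. The rest is a purely analytic invariant of
the singularity, and an eigenvalue $1$ there could destroy \eqref{hodge}. The next
theorem rules this out.

\begin{theorem}\label{contraction}
Let $\gamma$ be the contraction of a set of Kato data and let $\mu\colon Z\to Y_R$
be a resolution by blow-ups over $o$, such that $D=\mu^{-1}(o)$ is a simple normal
crossing divisor. Then, for all sufficiently large $k$, the operator
$\Id-(\gamma^k)^*$ is bijective on
\[
H^q\big(\mu^{-1}(Y_r),\Omega^p_Z(\log D)(-D)\big),
\qquad\mbox{for all }p,q\mbox{ and all }0<r<R.
\]
\end{theorem}

Here $Y_r$ are the standard neighbourhoods of $o$, and $(\gamma^k)^*$ is defined in
Section~\ref{proof2}. The derivatives of $\gamma^k$ are not bounded on $Z$. We
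avoid them by dominating logarithmic forms with a K\"ahler form that has a bounded
potential, and by applying the Chern--Levine--Nirenberg inequality.

\begin{corollary}\label{cor}
Let $M$ be as in Theorem~\ref{main}, of complex dimension $n\geq3$. Then:
\begin{enumerate}[$(1)$]
\item Every holomorphic form on $M$ is closed.
\item The Hodge numbers of $M$ are constant under small deformations.
\item For no $\kappa\in H^2(M,\R)$ is the map
$\kappa^{n-1}\colon H^1(M,\R)\to H^{2n-1}(M,\R)$ injective.
\end{enumerate}
\end{corollary}

Part $(3)$ follows from the known topology of links \cite{DH}. We record it because
it shows that, on these manifolds, the Hodge decomposition always holds while the
classical Hard Lefschetz property always fails.

\begin{remark}
We do not prove the conjecture of Ornea and Verbitsky in full. Our argument gives
no information on l.c.K.\ manifolds without a global strongly pseudoconvex
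hypersurface.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{data} we reduce the problem to manifolds defined by Kato data. In
Section~\ref{log} we collect the results on logarithmic forms that we need.
Theorem~\ref{contraction} is proved in Section~\ref{proof2}, and
Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{proof1}.
Section~\ref{examples} contains examples.

\bigskip

Manifolds are connected, $n\geq3$ denotes the complex dimension, and
$dd^c=i\partial\bar\partial$. The cohomology of a compact subset with coefficients
in a sheaf is the cohomology of the restricted sheaf.

\section{Global strongly pseudoconvex hypersurfaces and Kato data}\label{data}

The constructions in this section follow those of Kato for spherical shells
\cite{Ka1} and for surfaces \cite{Ka2}. A set of \emph{Kato data} consists of:
\begin{enumerate}[$(i)$]
\item a normal Stein space $Y_R$, with $R>1$, smooth outside a point $o$, and a
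proper function $\rho=|f|^2\colon Y_R\to[0,R)$ with no critical points outside $o$,
where $f$ is a holomorphic embedding in some $\C^N$ and $f(o)=0$;
\item a proper modification $\pi\colon\hat Y\to Y_R$ which is an isomorphism over
$Y_R\setminus\{o\}$;
\item an open embedding $\sigma\colon Y_R\to\hat Y$ such that $\hat Y$ is smooth
outside $\sigma(o)$ and the \emph{contraction} $\gamma=\pi\circ\sigma$ satisfies,
for some $\lambda>1$,
\begin{equation}\label{contr}
\rho\circ\gamma\leq\lambda^{-1}\rho .
\end{equation}
\end{enumerate}
We write $Y_r=\{\rho<r\}$, $Y=Y_1$ and $\Sigma=\partial Y$. Note that $\bar Y$ is a
cone over $\Sigma$. The compact manifold
\[
W=\pi^{-1}(\bar Y)\setminus\sigma(Y)
\]
has two boundary components, $\Sigma_+=\pi^{-1}(\Sigma)$ and
$\Sigma_-=\sigma(\Sigma)$. Gluing them by $\sigma\circ\pi$, we obtain a compact
complex manifold $M$ in which $\Sigma$ is a global strongly pseudoconvex
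hypersurface. We say that $M$ is \emph{defined by the Kato data}.

The $k$-fold cyclic cover of $M$ dual to $\Sigma$ is defined by Kato data with the
same $Y_R$ and with contraction $\gamma^k$. To see this, replace $\sigma(Y_R)$ by a
copy of $\hat Y$, and repeat this $k-1$ times in all.

\begin{proposition}\label{structure}
If $M$ contains a global strongly pseudoconvex hypersurface, then there is a
modification $M\to M'$, which is an isomorphism outside a finite subset of $M'$,
onto a manifold $M'$ defined by Kato data.
\end{proposition}

\begin{proof}
We proceed in three steps.

\medskip
\noindent{\bf First step.} Let $\Sigma$ be the given hypersurface. Since $n\geq3$,
a collar of $\Sigma$ can be filled in \cite{Ro,AS}: it is a collar of the boundary
of a strongly pseudoconvex domain $Y$ in a normal Stein space with finitely many
singular points. By the Hartogs theorem, $Y$ is unique.

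Cut $M$ along $\Sigma$. We get a manifold $W$ with a convex boundary component
$\Sigma_+$ and a concave one $\Sigma_-$. Glue $\bar Y$ to $\Sigma_-$, call the
result $\hat Y$, and let $\sigma\colon\bar Y\to\hat Y$ be the inclusion. The
Remmert reduction of $\hat Y$ is a normal Stein filling of $\Sigma_+$, so it is
$Y$. Thus we have a modification $\pi\colon\hat Y\to\bar Y$, which is an
isomorphism outside a finite set $B\subset Y$. The map $\gamma=\pi\circ\sigma$
sends $\bar Y$ into $Y$.

\medskip
\noindent{\bf Second step.} By the Montel theorem and the maximum principle, there
is $c<1$ such that $\diam u(\gamma(\bar Y))\leq c\diam u(Y)$ for every bounded
holomorphic function $u$ on $Y$. Let $F$ embed a neighbourhood of $\bar Y$ in an
affine space. Then $\diam F(\gamma^k(\bar Y))=O(c^k)$, so the sets
$\gamma^k(\bar Y)$ shrink to a fixed point $o$. We may assume that $F(o)=0$.

The components of $F$ generate the ideal of $o$. By Cartan's Theorem B and the open
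mapping theorem, $F\circ\gamma^k=A_kF$ with matrices $A_k$ that tend to $0$
uniformly near $o$. Choose $m$ with $|F\circ\gamma^m|^2\leq\frac12|F|^2$ near $o$,
and put
\[
\lambda=2^{1/m},\qquad\rho=\sum_{k=0}^{m-1}\lambda^k|F\circ\gamma^k|^2 .
\]
Then \eqref{contr} holds near $o$. Since $\rho$ is real analytic, it has no small
positive critical values \cite{Mi}.

\medskip
\noindent{\bf Third step.} Let $X=\bigcup_{k\in\mathbb Z}\tau^kW$ be the infinite
cyclic cover of $M$ dual to $\Sigma$, where the deck transformation $\tau$ sends
$\Sigma_+$ to $\Sigma_-$. The maps $\gamma^k\circ\pi\circ\tau^{-k}$ on $\tau^kW$
define a holomorphic map
\[
\Pi\colon\bigcup_{k\geq0}\tau^kW\longrightarrow\bar Y,\qquad
\Pi\circ\tau=\gamma\circ\Pi .
\]
It is an isomorphism over the complement of
$B_\infty=\{o\}\cup\bigcup_{k\geq0}\gamma^k(B)$. Indeed, the union of $k$
consecutive copies of $W$ and one copy of $Y$ is a modification of $Y$ over
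$B\cup\dots\cup\gamma^{k-1}(B)$, and this copy of $Y$ is mapped onto $\gamma^k(Y)$.

Choose a small $\varepsilon>0$ such that $\{\rho=\varepsilon\}$ misses $B_\infty$,
and put $Y'=\{\rho<\varepsilon\}$. We may assume that $\bar Y'$ contains no point
of $B$ and no singular point, except possibly $o$. The set $X'=\Pi^{-1}(Y')$
satisfies $\tau(\bar X')\subset X'$, so $W'=\bar X'\setminus\tau X'$ is a
fundamental domain for $\tau$. We may therefore replace $\Sigma$ by $\partial X'$.
The new filling is $Y'$, and the new modification
$\pi'\colon W'\cup\bar Y'\to\bar Y'$ equals $\Pi$ on $W'$ and $\gamma$ on
$\bar Y'$.

The map $\gamma$ is a local isomorphism at every point of
$\bar Y'\setminus\gamma^{-1}(o)$, and the fibres of $\pi'$ are connected. Hence the
finitely many positive-dimensional fibres of $\pi'$ over points other than $o$ lie
in the interior of $W'$. Contracting them to smooth points, we obtain $M'$. After
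rescaling $\rho$, it is defined by Kato data.
\end{proof}

\begin{lemma}\label{reduction}
Let $f\colon M_1\to M_2$ be a surjective holomorphic map of compact complex
$n$-manifolds.
\begin{enumerate}[$(i)$]
\item If $M_1$ satisfies \eqref{hodge}, then so does $M_2$.
\item If $f$ is an isomorphism outside a finite subset of $M_2$ and $M_2$
satisfies \eqref{hodge}, then so does $M_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f^*$ is injective on Dolbeault cohomology \cite{We} and commutes with the
differentials of the spectral sequence. This gives $(i)$.

In $(ii)$, by \cite{Hi}, $M_1$ is dominated by a manifold $\tilde M$ obtained from
$M_2$ by blowing up smooth centres over the finite set. These centres are
projective. By the blow-up formulas for Hodge and Betti numbers \cite{Ste},
$\tilde M$ satisfies \eqref{hodge}. Now apply $(i)$.
\end{proof}

\section{Some results on logarithmic forms}\label{log}

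Let $Z$ be a complex $n$-manifold and $D$ a reduced simple normal crossing divisor.
We write
\[
\cL^p_D=\Omega^p_Z(\log D),\qquad\cN^p_D=\Omega^p_Z(\log D)(-D).
\]
Thus $\cN^p_D$ consists of the holomorphic $p$-forms whose pull-back to each
component of $D$ vanishes. The wedge product identifies $\cN^p_D$ with
$\mathcal Hom(\cL_D^{n-p},K_Z)$.

\begin{proposition}\label{facts}
\begin{enumerate}[$(i)$]
\item Let $f\colon Z'\to Z$ be a projective modification of manifolds such that
$D'=f^{-1}(D)$ has simple normal crossings. Pull-back defines a morphism $f^*$ from
the triangle
\[
\cN^p_D\longrightarrow\cL^p_D\longrightarrow\cL^p_D/\cN^p_D
\]
to the derived direct image of the corresponding triangle on $Z'$. Its transpose
is a morphism $f_*$ in the opposite direction, the \emph{trace}, and $f_*f^*=\Id$
on $\cN^p_D$ and $\cL^p_D$. If $f$ is an isomorphism outside $D$, then $f^*$ is an
isomorphism of triangles.
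\item If $\mu\colon Z\to Y_R$ is as in Theorem~\ref{contraction}, then
$R^q\mu_*\cN^p_D=0$ for $p+q>n$.
\end{enumerate}
\end{proposition}

The trace is provided by relative duality \cite{RRV}. The map $f_*f^*$ is the
identity because it is an endomorphism of a locally free sheaf which is the
identity on a dense open set. The last assertion of $(i)$ is the birational
invariance of logarithmic forms \cite[Theorem 31.1]{MP}, together with its dual.
Part $(ii)$ is Steenbrink's vanishing theorem \cite{St2}.

Put $Z_r=\mu^{-1}(Y_r)$. For $q\geq1$ the group $H^q(Z_r,\cN^p_D)$ is the
finite-dimensional stalk $(R^q\mu_*\cN^p_D)_o$. In particular all the groups
$H^q(Z_r,\cN^p_D)$ are Hausdorff. Hence, by Serre duality, the pairing
$\langle c,b\rangle=\int c\wedge b$ identifies $H_c^{n-q}(Z_r,\cL_D^{n-p})$ with
the topological dual of $H^q(Z_r,\cN^p_D)$. By $(ii)$,
\begin{equation}\label{vanishing}
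H^q_c(Z_r,\cL^p_D)=0\qquad\mbox{for }p+q<n .
\end{equation}

Next, let $E\subset Z$ be a compact simple normal crossing divisor with projective
components, and let $D$ be a union of components of $E$. Put
\[
\cQ^p(E,D)=\cL^p_D/\cN^p_E,\qquad
\mathbb H^k(E,D)=\varinjlim_{U\supset E}H^k(U\setminus D,\C),
\]
where $U$ runs through the neighbourhoods of $E$. The complex $\cQ^\bullet(E,D)$
computes $\mathbb H^\bullet(E,D)$, and $\mathbb H^\bullet(D,D)$ is the cohomology
of the link of $D$. We will use the mixed Hodge theory of deleted neighbourhoods in
the following form (see \cite{St1,DH,NA}, \cite[Chapter 6]{PS} and \cite{Sa}).

\begin{proposition}\label{mhs}
\begin{enumerate}[$(i)$]
\item $\mathbb H^k(E,D)$ carries a mixed Hodge structure, and
$\Gr_F^p\mathbb H^k(E,D)=H^{k-p}(E,\cQ^p(E,D))$.
\item Let $f\colon Z'\to Z$ be holomorphic, with $f(E')\subset E$ and
$f^{-1}(D)\subset D'$. Then $f^*\colon\mathbb H^k(E,D)\to\mathbb H^k(E',D')$ is a
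morphism of mixed Hodge structures, and $\Gr_Ff^*$ is induced by the pull-back of
forms.
\item Poincar\'e duality on the link of $D$ is a duality of mixed Hodge structures
with values in $\C(-n)$. On $\Gr_F$ it induces Serre duality between
$\cQ^p(D,D)$ and $\cQ^{n-p}(D,D)$.
\end{enumerate}
\end{proposition}

Let $f$ be as in Proposition~\ref{facts}$(i)$, with $D$ and $D'$ compact and with
projective components. Transposing $(ii)$ by means of $(iii)$, we see that the
topological trace $\mathbb H^k(D',D')\to\mathbb H^k(D,D)$ is a morphism of mixed
Hodge structures. Its associated graded map is the trace $f_*$.

Finally, a diagram chase gives the following lemma.

\begin{lemma}\label{ladder}
Let $\phi$ be a morphism between two long exact sequences of vector spaces of the
form $\dots\to N^q\to P^q\to Q^q\to N^{q+1}\to\cdots$. If $\phi$ is bijective on
all the terms $N^q$, then there are exact sequences
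\[
0\to\coker\phi_P^{q-1}\to\coker\phi_Q^{q-1}\to\ker\phi_P^q\to\ker\phi_Q^q\to0 .
\]
\end{lemma}

\section{Proof of Theorem~\ref{contraction}}\label{proof2}

We first fix some notation, which will also be used in Section~\ref{proof1}.
Replacing $\sigma(Y_R)$ by $Z$ in $\hat Y$, we obtain a manifold $Z_1$, which is a
modification of $Y_R$ over $o$, and an open embedding $\sigma\colon Z\to Z_1$. Put
$D_1=\sigma(D)$. By \cite{Hi} there is a projective modification $Z_2\to Y_R$ over
$o$, with $Z_2$ smooth, whose fibre $E$ over $o$ is a simple normal crossing
divisor, and which dominates both models:
\[
\nu\colon Z_2\longrightarrow Z_1,\qquad\varpi\colon Z_2\longrightarrow Z .
\]
The divisor $D_2=\nu^{-1}(D_1)$ is a union of components of $E$. Therefore
$\cN^p_E\subset\cN^p_{D_2}$; we denote this inclusion by $\iota$. We define
\begin{equation}\label{T}
\gamma^*=\sigma^*\circ\nu_*\circ\iota\circ\varpi^*\colon
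H^q(Z_r,\cN^p_D)\longrightarrow H^q(Z_r,\cN^p_D).
\end{equation}

Let $b$ be a smooth $(0,q)$-form on $Z_r$ with values in $\cN^p_D$, and let $c$ be
a smooth compactly supported $(0,n-q)$-form with values in $\cL^{n-p}_D$. Since the
trace is the transpose of the pull-back, for $\bar\partial$-closed $b$ and $c$ we
have
\begin{equation}\label{pairing}
\langle[c],\gamma^*[b]\rangle=\int_{Y_r\setminus\gamma^{-1}(o)}c\wedge\gamma^*b .
\end{equation}
The operator $(\gamma^k)^*$ is defined in the same way from the Kato data of the
$k$-fold cover, with the same $Z$. For $q\geq1$ we will not need to know that it is
the $k$th power of $\gamma^*$.

\begin{proof}[Proof of Theorem~\ref{contraction}]
We proceed in three steps. In the first two we work over a fixed relatively compact
set $Y_{R'}$, with $r<R'<R$.

Let $g$ be a Hermitian metric on the logarithmic tangent bundle $T_Z(-\log D)$. We
view it as a metric on $Y_R\setminus\{o\}$. Let $s_D$ be the canonical section of
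$\cO(D)$. The function $\rho\circ\mu$ vanishes exactly on $D$, so by the
\L ojasiewicz inequality there is $\delta>0$ with
\begin{equation}\label{loj}
\rho\leq C|s_D|^2,\qquad|s_D|\leq C\rho^\delta .
\end{equation}

\medskip
\noindent{\bf First step.} We show that for each $\eta>0$ there is a bounded
continuous plurisubharmonic function $\varphi$ on $Z_{R'}$, smooth outside $D$ and
zero on $D$, such that
\begin{equation}\label{domination}
\Omega:=dd^c\varphi\geq C^{-1}\rho^\eta g\qquad\mbox{outside }D .
\end{equation}

Since $\mu$ is a composition of blow-ups over $o$, there is an effective divisor
$G$ with support $D$ such that $-G$ is $\mu$-ample. Let $F_1,\dots,F_l$ be the
components of $D$. For large $m$, the divisors $G_0=mG$ and $G_j=mG+F_j$ all have
the same property. Let $s_j$ be the canonical section of $\cO(G_j)$. We can choose
metrics on these bundles so that, for $v_j=\log|s_j|^2$, the form
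$\Theta_j=dd^cv_j$ extends across $D$ to a K\"ahler form near $\bar Z_{R'}$. For
$t>0$ put $\varphi=\sum_j|s_j|^{2t}$. Outside $D$,
\[
dd^c\varphi=\sum_{j=0}^l|s_j|^{2t}
\big(t\,\Theta_j+t^2\,i\partial v_j\wedge\bar\partial v_j\big).
\]
If $z_j$ is a local equation of $F_j$, then $\partial v_j-\partial v_0-dz_j/z_j$ is
smooth. Hence $\sum_j(\Theta_j+i\partial v_j\wedge\bar\partial v_j)\geq C^{-1}g$.
By \eqref{loj}, $|s_j|^2\geq C^{-1}\rho^{m'}$ for some integer $m'$ that does not
depend on $t$. Taking $t=\eta/m'$, we get \eqref{domination}.

\medskip
\noindent{\bf Second step.} We show that, for $b$ and $c$ as above, not
necessarily closed,
\begin{equation}\label{estimate}
\int_{Y_r\setminus\gamma^{-k}(o)}\big|c\wedge(\gamma^k)^*b\big|
\leq C_{b,c}\,\lambda^{-k\delta/2}\qquad\mbox{for all }k\geq1 .
\end{equation}

Take $\eta=\delta/2n$ in the first step. The form $c$ is bounded with respect to
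$g$. On $Y_{r/\lambda}$, which contains $\gamma^k(Y_r)$, we have
$|b|_g\leq C|s_D|\leq C\rho^\delta$. Both forms have degree at most $2n$, so
\eqref{domination} gives
\[
|c|_\Omega\leq C\rho^{-n\eta}=C\rho^{-\delta/2},\qquad
|b|_\Omega\leq C\rho^{\delta-n\eta}=C\rho^{\delta/2}.
\]
The function $\varphi$ descends to $Y_{R'}$. On $Y_r\setminus\gamma^{-k}(o)$
consider the K\"ahler form
\[
\Omega_k=\Omega+(\gamma^k)^*\Omega=dd^c(\varphi+\varphi\circ\gamma^k).
\]
As $\Omega_k\geq\Omega$ and $\Omega_k\geq(\gamma^k)^*\Omega$, we deduce from
\eqref{contr} that
\[
|c|_{\Omega_k}\leq C\rho^{-\delta/2},\qquad
|(\gamma^k)^*b|_{\Omega_k}\leq C(\rho\circ\gamma^k)^{\delta/2}
\leq C\lambda^{-k\delta/2}\rho^{\delta/2},
\]
with constants independent of $k$. Therefore
\[
\big|c\wedge(\gamma^k)^*b\big|\leq C\lambda^{-k\delta/2}\,\Omega_k^n .
\]
The functions $\varphi+\varphi\circ\gamma^k$ are continuous, plurisubharmonic and
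uniformly bounded on the manifold $Z_r$. By the Chern--Levine--Nirenberg inequality
\cite[Chapter III, \S3]{De}, applied in finitely many charts, the mass of
$\Omega_k^n$ on the support of $c$ is bounded independently of $k$. This proves
\eqref{estimate}.

\medskip
\noindent{\bf Third step.} Let $q\geq1$. The space $H^q(Z_r,\cN^p_D)$ is
finite-dimensional and independent of $r$. By \eqref{pairing}, \eqref{estimate} and
Serre duality, the matrix of $(\gamma^k)^*$ in a fixed basis tends to zero. So
$\Id-(\gamma^k)^*$ is bijective for large $k$.

For $q=0$ the operator $(\gamma^k)^*$ is the usual pull-back of holomorphic forms,
so its $j$th power is $(\gamma^{jk})^*$. By \eqref{estimate}, the series
$\sum_{j\geq0}(\gamma^{jk})^*b$ converges in the sense of distributions for every
$b\in H^0(Z_r,\cN^p_D)$. Its terms are holomorphic, so it converges locally
uniformly. Its sum defines the inverse of $\Id-(\gamma^k)^*$.
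\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

\begin{proof}
By Proposition~\ref{structure} and Lemma~\ref{reduction}$(ii)$, we may assume that
$M$ is defined by Kato data. By Lemma~\ref{reduction}$(i)$, we may replace $M$ by a
finite cyclic cover. Thus, by Theorem~\ref{contraction}, we may assume that
$\Id-\gamma^*$ is bijective on all the groups $H^q(Z_r,\cN^p_D)$.

It is enough to prove that
\begin{equation}\label{goal}
\sum_{p+q=k}h^{p,q}(M)\leq b_k(M)\qquad\mbox{for }k\leq n-1 .
\end{equation}
Indeed, the opposite inequality always holds. Serre and Poincar\'e duality then
give \eqref{hodge} for $k\geq n+1$, and the Euler characteristic gives it for
$k=n$.

For a family of linear maps $\phi^q$, we write
\[
e^q(\phi)=\dim\ker\phi^q+\dim\coker\phi^{q-1}.
\]
For $\mathcal F=\Omega^p$ or $\mathcal F=\C$, the gluing of $\Sigma_+$ to
$\Sigma_-$ gives a long exact sequence
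\[
\dots\to H^q(M,\mathcal F)\to H^q(W,\mathcal F)\xrightarrow{\ \phi\ }
H^q(\Sigma,\mathcal F)\to H^{q+1}(M,\mathcal F)\to\cdots,
\]
where $\phi$ is the restriction to $\Sigma_+$ minus the restriction to $\Sigma_-$.
Hence
\begin{equation}\label{MV}
h^{p,q}(M)=e^q(\phi_{\Omega^p}),\qquad b_k(M)=e^k(\phi_\C).
\end{equation}

Let $K$, $K_1$ and $K_2$ be the inverse images of $\bar Y$ in $Z$, $Z_1$ and $Z_2$.
Fix $p$ and put
\[
P^q=H^q(K,\cL^p_D),\qquad P_1^q=H^q(K_1,\cL^p_{D_1}),\qquad
P_2^q=H^q(K_2,\cL^p_{D_2}).
\]
By Proposition~\ref{facts}$(i)$, the map $\varpi^*\colon P^q\to H^q(K_2,\cL^p_E)$
is an isomorphism. Composing its inverse with the map induced by
$\cL^p_{D_2}\subset\cL^p_E$, we obtain $a_2\colon P_2^q\to P^q$. We define
\[
a_1=a_2\,\nu^*,\qquad
\phi_1=a_1-\sigma^*\colon P_1^q\to P^q,\qquad
\phi_2=a_2-\sigma^*\nu_*\colon P_2^q\to P^q .
\]
We prove \eqref{goal} in four steps.

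\medskip
\noindent{\bf First step.} We show that
\begin{equation}\label{step1}
h^{p,q}(M)=e^q(\phi_1)\qquad\mbox{for }p+q\leq n-1 .
\end{equation}

Put $C^q=H^q_c(\mu^{-1}(Y),\cL^p_D)$. Since $K_1\setminus W=\sigma(\mu^{-1}(Y))$
and $K\setminus\Sigma=\mu^{-1}(Y)$, we have exact sequences
\begin{gather*}
C^q\longrightarrow P_1^q\longrightarrow H^q(W,\Omega^p)\longrightarrow C^{q+1},\\
C^q\longrightarrow P^q\longrightarrow H^q(\Sigma,\Omega^p)\longrightarrow C^{q+1}.
\end{gather*}
There are two morphisms from the first sequence to the second. One consists of the
identity of $C^\bullet$, the map $\sigma^*$, and the restriction to $\Sigma_-$. The
other consists of a map $u$ on $C^\bullet$, the map $a_1$, and the restriction to
$\Sigma_+$. Here $u$ extends a class by zero from $\sigma(\mu^{-1}(Y))$, pulls it
back by $\nu$, allows logarithmic poles along $E$, and applies $(\varpi^*)^{-1}$.
By \eqref{pairing},
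\[
\langle u(c),b\rangle=\int\nu^*\sigma_*c\wedge\varpi^*b=\langle c,\gamma^*b\rangle .
\]
So $u$ is the transpose of $\gamma^*$, and $u-\Id$ is injective.

If $p+q\leq n-2$, then $C^q=C^{q+1}=0$ by \eqref{vanishing}, and $\phi_1^q$ is
identified with $\phi^q_{\Omega^p}$. If $p+q=n-1$, then $C^q=0$, so the middle maps
of both sequences are injective. An element of $\ker\phi^q_{\Omega^p}$ is sent to
$\ker(u-\Id)=0$ in $C^{q+1}$, and therefore it comes from $P_1^q$. Thus
$\ker\phi^q_{\Omega^p}=\ker\phi_1^q$. Now \eqref{step1} follows from \eqref{MV}.

\medskip
\noindent{\bf Second step.} We pass from $Z_1$ to $Z_2$. The map $\nu$ is an
isomorphism near $\Sigma_+$. Hence $a_2$ and $a_1\nu_*$ agree after restriction to
$\Sigma$. For $p+q\leq n-1$ this restriction is injective on $P^q$, so
$\phi_2^q=\phi_1^q\circ\nu_*$. Since $\nu_*\nu^*=\Id$, we conclude that
\begin{equation}\label{step2}
e^q(\phi_2)=e^q(\phi_1)+x^{p,q}\qquad\mbox{for }p+q\leq n-1,
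\end{equation}
where $x^{p,q}=\dim\coker(\nu^*\colon P_1^q\to P_2^q)$. This number is finite,
because $\nu$ is an isomorphism outside a compact set.

There is a parallel statement in de Rham cohomology. As $\bar Y$ is a cone, we have
$H^k(K_1\setminus D_1,\C)=H^k(W,\C)$. Put
\[
\psi=\phi_\C\circ\nu_*\colon H^k(K_2\setminus D_2,\C)\longrightarrow H^k(\Sigma,\C),
\]
where $\nu_*$ is the topological trace. Let $y^k$ be the dimension of the cokernel
of the injective map
$\nu^*\colon H^k(K_1\setminus D_1,\C)\to H^k(K_2\setminus D_2,\C)$. Then
\begin{equation}\label{step2dR}
e^k(\psi)=b_k(M)+y^k,\qquad y^k\leq\sum_{p+q=k}x^{p,q}.
\end{equation}
To see the inequality, filter the cone of
$\cL^\bullet_{D_1}\to R\nu_*\cL^\bullet_{D_2}$ by the degree of forms. The
resulting spectral sequence on $K_1$ has terms $E_1^{p,q}$ of dimension $x^{p,q}$,
and its limit has dimension $y^k$ in degree $k$.

\medskip
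\noindent{\bf Third step.} We remove the forms which vanish along the exceptional
divisors. Consider the long exact sequences
\begin{gather*}
\dots\to H^q(K_2,\cN^p_E)\to P_2^q\to H^q(E,\cQ^p(E,D_2))\to\cdots,\\
\dots\to H^q(K,\cN^p_D)\to P^q\to H^q(D,\cQ^p(D,D))\to\cdots .
\end{gather*}
By Proposition~\ref{facts}$(i)$, both $a_2$ and $\sigma^*\nu_*$ extend to morphisms
from the first sequence to the second. For $a_2$, we use the inclusion
$\cL^p_{D_2}\subset\cL^p_E$ followed by $(\varpi^*)^{-1}$. For $\sigma^*\nu_*$, we
use $\iota$, followed by $\nu_*$ and $\sigma^*$.

On $H^q(K_2,\cN^p_E)$ the first morphism is the isomorphism $(\varpi^*)^{-1}$. By
\eqref{T}, the second one is $\gamma^*(\varpi^*)^{-1}$. Their difference is
bijective, because $\Id-\gamma^*$ is bijective on
$H^q(K,\cN^p_D)=\varinjlim_{r>1}H^q(Z_r,\cN^p_D)$. Let
\[
\bar\phi^{\,q}\colon H^q(E,\cQ^p(E,D_2))\longrightarrow H^q(D,\cQ^p(D,D))
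\]
be the difference of the two morphisms on the third terms. These are
finite-dimensional, and Lemma~\ref{ladder} gives
\begin{equation}\label{step3}
e^q(\phi_2)=e^q(\bar\phi).
\end{equation}

\medskip
\noindent{\bf Fourth step.} We apply Hodge theory. Since
$H^\bullet(K_2,E;\C)=H^\bullet(\bar Y,\{o\};\C)=0$, we have
\[
H^k(K_2\setminus D_2,\C)=\mathbb H^k(E,D_2),\qquad H^k(\Sigma,\C)=\mathbb H^k(D,D).
\]
Under these identifications, $\psi$ is the difference of the two compositions
\begin{gather*}
\mathbb H^k(E,D_2)\longrightarrow\mathbb H^k(E,E)
\xrightarrow{(\varpi^*)^{-1}}\mathbb H^k(D,D),\\
\mathbb H^k(E,D_2)\longrightarrow\mathbb H^k(D_2,D_2)\xrightarrow{\ \nu_*\ }
\mathbb H^k(D_1,D_1)\xrightarrow{\ \sigma^*\ }\mathbb H^k(D,D).
\end{gather*}
By Proposition~\ref{mhs} and the observation that follows it, all these arrows are
morphisms of mixed Hodge structures, and $\Gr_F^p\psi=\bar\phi$. A morphism of
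mixed Hodge structures is strict for $F$, so $\Gr_F$ commutes with its kernel and
cokernel. Therefore
\begin{equation}\label{step4}
\sum_{p+q=k}e^q(\bar\phi)=e^k(\psi).
\end{equation}
Combining \eqref{step1}--\eqref{step4}, for $k\leq n-1$ we obtain
\[
\sum_{p+q=k}h^{p,q}(M)=e^k(\psi)-\sum_{p+q=k}x^{p,q}
=b_k(M)+y^k-\sum_{p+q=k}x^{p,q}\leq b_k(M).
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part $(1)$ is the vanishing of the first differential on $E_1^{p,0}$. Part $(2)$
follows from \eqref{hodge}, the upper semicontinuity of the Hodge numbers and the
Fr\"olicher inequality.

For $(3)$, by the proof of Proposition~\ref{structure} we may assume that
$\Sigma\subset M$ is the link of an isolated singularity. Let $Z$ be a resolution
of its cone neighbourhood. The restriction $H^k(Z,\R)\to H^k(\Sigma,\R)$ is
surjective for $k\leq n-1$ and zero for $k\geq n$ (see \cite{DH} and
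\cite[Chapter 6]{PS}). Hence $\kappa|_\Sigma$ extends to $Z$, and
$\kappa^{n-1}|_\Sigma=0$. So $\kappa^{n-1}$ annihilates the Poincar\'e dual of
$\Sigma$, which is non-zero because $M\setminus\Sigma$ is connected.
\end{proof}

\section{Examples}\label{examples}

In this section we exhibit l.c.K.\ manifolds defined by Kato data in which $Y$ is
singular and $\gamma$ is not invertible. We also show that the hypotheses of
Theorem~\ref{main} cannot be dropped. The following proposition is Brunella's
gluing argument \cite{Br}, which adapts to singular germs.

\begin{proposition}\label{lck}
Let $M$ be defined by Kato data. Suppose that $\hat Y$ carries an effective Cartier
divisor $G$, supported in $\pi^{-1}(o)$, such that $-G$ is $\pi$-ample. Then $M$
admits an l.c.K.\ metric.
\end{proposition}

\begin{proof}
For a suitable metric on $\cO(G)$, the function $u=\log|s_G|^2$ is such that
$dd^cu$ extends to a K\"ahler form $\hat\omega$ on a neighbourhood of
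$\pi^{-1}(\bar Y)$. Near $o$ write $\sigma^*\hat\omega=dd^ch$. Let $\chi$ be a
cut-off function with small support, equal to $1$ near $o$. Replace $h$ by a
regularized maximum of $h+\varepsilon\chi\log\rho$ and $\rho-A$, with $\varepsilon$
small and $A$ large. This changes $u$ by a bounded function and gives
$\sigma^*\hat\omega=dd^c\rho$ near $o$. Shrinking $Y$ does not change $M$, so after
rescaling $\rho$ and $u$ we may assume that this equality holds near $\bar Y$.

Choose $\lambda^{-1}<r'<r<1$. With a new cut-off function $\chi$ supported in
$Y_{r'}$ and a new small $\varepsilon$, the function
$v=\rho-r+\varepsilon\chi\log\rho$ is strictly plurisubharmonic outside $o$. Since
$u\geq C\log\rho-C$, for large $A$ we have $Av<u-1$ on $Y_{r'}\setminus\{o\}$ and
$Av>u+1$ near $\Sigma$. The regularized maximum of $u$ and $Av$ defines a K\"ahler
form on $W$. It corresponds to $A\,dd^c\rho$ near $\Sigma_+$ and to $dd^c\rho$ near
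$\Sigma_-$. Hence it defines an l.c.K.\ structure on $M$.
\end{proof}

Now let $V$ be a projective manifold of positive dimension, let $L^{-1}$ be a
sufficiently ample line bundle on $V$, and let $s$ be a non-zero section of
$L^{-1}$. Contracting the zero section of $L\oplus L$, we obtain the affine cone
$Y_\infty$ over $V\times\mathbb P^1$, with vertex $o$. The formula
\[
\gamma(z_1,z_2)=(s^2z_1^2z_2,\;sz_1z_2),\qquad z_1,z_2\in L,
\]
defines a morphism $\gamma\colon Y_\infty\to Y_\infty$ which vanishes to second
order at $o$. The function $w=s^2z_1z_2$ satisfies $w\circ\gamma=s^5z_1^3z_2^2$,
and $\gamma$ restricts to an automorphism of $\{w\neq0\}$. So generators of the
ideal $\mathfrak m$ of $o$ can be written as $\gamma^*(g_j/w^k)$, with $g_j$
regular. The ideal
\[
I=(w^k,g_1,g_2,\dots)+\mathfrak m^{5k}
\]
is supported at $o$, and $\gamma^*I$ is generated by $\gamma^*w^k$. Thus $\gamma$
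identifies $Y_\infty$ with the chart of the blow-up of $I$ on which $w^k$ generates
$I$. Resolving the singularities that lie outside this chart and restricting to a
small neighbourhood of $o$, we obtain Kato data as in Proposition~\ref{lck}.

The resulting manifold $M$ is l.c.K., and it satisfies the Hodge decomposition by
Theorem~\ref{main}. Since $\gamma$ commutes with the projection to $V$, the
holomorphic $1$-forms of $V$ induce holomorphic $1$-forms on $M$. In particular,
$M$ is not a Kato manifold if $b_1(V)>0$.

Next we discuss the hypotheses of Theorem~\ref{main}. Every complex manifold
contains small spheres, so it is essential that $\Sigma$ does not separate $M$.
Strong pseudoconvexity cannot be weakened to pseudoconvexity either, as the
following example of Nakamura type \cite{Na} shows. Let $T$ be the square of an
elliptic curve and let $A\in SL(2,\mathbb Z)$ have an eigenvalue $\alpha>1$. Choose
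a non-zero holomorphic $1$-form $\beta$ on $T$ with $A^*\beta=\alpha\beta$. The
quotient of $T\times\C^*$ by $(x,z)\mapsto(Ax,z/\alpha)$ contains the
non-separating Levi-flat hypersurface $|z|=1$. It also carries the holomorphic form
$z\beta$, which is not closed. Hence it does not satisfy \eqref{hodge}.

We end with the question left open by Theorem~\ref{main}: does \eqref{hodge} hold
on compact l.c.K.\ manifolds which contain no global strongly pseudoconvex
hypersurface?

\end{document}
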